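\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\pp}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\mathbin{\lrcorner}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\res}{\operatorname{Res}}

\begin{document}

\title[A short computation of the chiral ring]
{A short computation of the chiral ring of Calabi-Yau hypersurfaces in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The Yukawa couplings of the B-model on a Calabi-Yau variety $X$ are triple products in the chiral ring $\bigoplus_pH^p(X,\wedge^p\T_X)$, and mirror symmetry matches them with quantum products on the mirror (see \cite{ck}). For the hypersurfaces in Batyrev's construction \cite{b2}, the Jacobian ring gives only part of the answer, since some deformations of $X$ do not come from changing its equation.

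The missing classes were found by Mavlyutov \cite{m2}. For a semiample anticanonical regular hypersurface in a complete simplicial toric variety of dimension $d$, he described a subspace of the chiral ring, which is the whole ring for threefolds, and computed its products. These results are Theorem~7.1, Remark~7.2 and Theorem~7.3 of \cite{m2}; all our references are to the arXiv version. The proof there first describes the middle cohomology of $X$, using \cite{m1} and an induction with the Gysin spectral sequence. It then reaches the triple products through a series of \v Cech calculations on $X$ and its boundary divisors.

Here we give a short proof. We write every class as a polynomial times a product of smooth vector-valued $(0,1)$-forms of two kinds, $\kappa$ and $\kappa_u$, where $u$ is a step function of mean zero on an edge of the dual polytope. The product formulas all come from one identity in Dolbeault cohomology:
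\[
\kappa_u\kappa_{u'}=\langle uu'\rangle\,Q\,\kappa^2+H\,\kappa\,\kappa_{uu'-\langle uu'\rangle}.
\]
In it, $\langle\ \rangle$ is the mean, and $Q$, $H$ are explicit polynomials. The identity is proved with cut-off functions and summation by parts. It gives the product itself in every degree, and it also reduces the linear independence of the classes to a calculation on one divisor. We never need to describe the rest of the cohomology of $X$.

The statement in \cite{m2} needs one correction. Part (iii) of Theorem~7.3 says, in particular, that classes attached to different edges multiply to zero. \emph{This is false for every $d\ge5$, and so is the claim that the subspace is always a subring} (Example~\ref{ex}). We prove the vanishing for $d\le4$, which includes threefolds. In all dimensions we compute these products and show that they contribute nothing to the triple products of the subspace. All other assertions are proved in full generality, with a caveat about the sign of $\sqrt{-1}$ (Remark~\ref{r:sign}).

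The paper is arranged as follows. Section~\ref{s:not} fixes notation. Sections~\ref{s:pol} and~\ref{s:non} construct the classes and prove the identity above. Section~\ref{s:res} finds the relations among the classes by taking residues, and Section~\ref{s:main} deduces the main theorems. The outside results we use are textbook ones: toric vanishing, the Cohen-Macaulay property of toric rings, Serre duality and Hodge theory.

{\it Sources of ideas.} The non-polynomial classes, the cover $\{U_j\}$ below, and the link with Gysin maps are due to Mavlyutov \cite{m2}. He related the products to roots of type $A$ in \cite{m3}, relying on \cite{m2}, and he sorted monomials by their behaviour along an edge when constructing deformations in \cite{m4}. The polynomial classes go back to Carlson and Griffiths \cite{cg} and, according to \cite{m2}, to Cox and Morrison in the toric case. Their Dolbeault form is the classical Cauchy-Fantappi\`e kernel. Proposition~\ref{p:res} is known (see \cite{b1,bc}, \cite[Theorem~4.4]{m1}, \cite[Section~2]{m3}); we include a direct proof. The polynomial $Q$ plays the role of the Hessian in products of twisted sectors of Landau-Ginzburg orbifolds \cite{bt,s}.

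\section{Toric notation and standard facts}\label{s:not}

This section introduces the hypersurfaces and the rings, and recalls how to work with differential forms on them.

Let $M$, $N$ be dual lattices of rank $d\ge2$ (the case $d=1$ is trivial). Let $\pp$ be the toric variety of a complete simplicial fan $\Sigma$ in $N_{\mathbb R}$. A ray $\rho_k$ has a primitive generator $e_k$, a divisor $D_k$, and a variable $x_k$ in the homogeneous coordinate ring $S$. Put $D=\sum D_k$, $y=\prod x_k$ and $\beta=\deg y$.

We assume that $D$ is semiample, that is, $L=O(D)$ is a globally generated line bundle. Then $\Delta=\{v\in M_{\mathbb R}:\langle v,e_k\rangle\ge-1\text{ for all }k\}$ is a $d$-dimensional lattice polytope, and $\Sigma$ refines its normal fan $\Sigma_X$. The Laurent monomials of degree $p\beta$ are
\begin{equation}\label{e:mon}
\prod_k x_k^{\,p+\langle v,e_k\rangle},\qquad v\in M.
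\end{equation}

Throughout, $X\subset\pp$ is a {\it regular} hypersurface (one transversal to all torus orbits) defined by $f\in S_\beta$. Set $X_k=X\cap D_k$ and $F_k=x_k\,\partial f/\partial x_k$.

\begin{defn}[\cite{bc,m2}]
Let $J_0(f)$ be the ideal generated by all $F_k$, and $R_0(f)=S/J_0(f)$. For $\sigma\in\Sigma_X$ put $x_\sigma=\prod_{\rho_k\subset\sigma}x_k$, $\beta_1^\sigma=\deg x_\sigma$, and
\[
R_1^\sigma(f)=S\big/\bigl(\langle J_0(f),\,x_k:\rho_k\subset\sigma\rangle:(y/x_\sigma)\bigr).
\]
For $\sigma=0$ this ring is denoted $R_1(f)$. We abbreviate
\[
\R_p=R_1(f)_{p\beta},\qquad \R^\sigma_p=R_1^\sigma(f)_{(p-1)\beta+\beta_1^\sigma}\quad(\dim\sigma=2).
\]
\end{defn}

We use {\it toric vanishing} in the following form \cite[Theorems~9.2.3, 9.2.7]{cls}. Let $\mathcal L$ be a globally generated line bundle with polytope $\theta$ on a complete toric variety. Then $H^j(\mathcal L)=0$ for $j>0$, and $H^j(\mathcal L^{-1})=0$ for $j\ne\dim\theta$. For $j=\dim\theta$, the dimension of $H^j(\mathcal L^{-1})$ is the number of lattice points in the relative interior of $\theta$. In particular, $X$ is connected, and $H^1(O_X)=0$ if $d\ge3$.

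The variety $\pp$ is covered by quotients of charts $\C^d$ by finite groups. In a chart, $X$ is a manifold transversal to the coordinate strata, and the group acts on it freely in codimension one. The word {\it smooth} will mean $C^\infty$ in these charts. The reflexive sheaves $\wedge^p\T_X$ and $\Omega_X^p$ consist of the invariant sections in the charts. Their cohomology is therefore computed by Dolbeault forms and satisfies Serre duality (see \cite{st}, \cite[A.3]{ck}). We multiply polyvector-valued forms in the exterior algebra in which vectors and $(0,1)$-forms are both odd. The sign $\doteq$ means equality up to a nonzero constant.

Let $\iota:Z\subset Y$ be a divisor in a compact complex orbifold, given in charts by a coordinate $z$. A form $\phi$ has a {\it logarithmic pole} along $Z$ if locally $\phi=\frac{dz}z\wedge\phi_1+\phi_2$ with $\phi_1,\phi_2$ smooth. Its residue is $\res\phi=\phi_1|_Z$. We compute $\db\phi$ off $Z$, so $\res\db\phi=-\db\res\phi$. The Gysin map $\iota_!$ is the Serre dual of $\iota^*$.

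\begin{lem}\label{l:cauchy}
If $\phi$ has a logarithmic pole along $Z$ and $\db\phi$ extends smoothly to $Y$, then $[\db\phi]\doteq\iota_![\res\phi]$.
\end{lem}

\begin{proof}
Let $\psi$ be $\db$-closed of complementary type. Stokes' theorem outside a shrinking tube around $Z$ gives $\int_Y\db\phi\wedge\psi=\pm2\pi\sqrt{-1}\int_Z\res\phi\wedge\psi$.
\end{proof}

\section{The polynomial classes}\label{s:pol}

Here we represent the polynomial classes by powers of a single form, and recall the pairing on the chiral ring.

View $w\in N_\C$ as an invariant vector field on $\pp$, so that $e_k=x_k\,\partial/\partial x_k$. The derivative of $f$ along $w$ is a section $F_w$ of $L|_X$, with $F_{e_k}=F_k$. By regularity, $w\mapsto F_w$ gives an exact sequence
\begin{equation}\label{e:log}
0\to\T_X(-\log D)\to N\otimes O_X\to L|_X\to0.
\end{equation}
Choose a smooth section $\zeta$ of $N\otimes L^{-1}|_X$ with $F_\zeta=1$, and put
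\[
\kappa=-\db\zeta,\qquad \tilde w=w-F_w\zeta.
\]
Both take values in the kernel of (\ref{e:log}), twisted by $L^{-1}$ in the case of $\kappa$. For constant $w$,
\begin{equation}\label{e:basic}
\db\tilde w=F_w\,\kappa.
\end{equation}

Call a form {\it logarithmic along} a sum $D'$ of some of the $D_l$ if it is smooth as a form with values in a twist of $\wedge^*\T_X(-\log D')$. Thus $\kappa$ and $\tilde w$ are logarithmic along $D$. We will often use that
\begin{equation}\label{e:div}
\tilde e_k/x_k=\partial/\partial x_k-(\partial f/\partial x_k)\,\zeta\quad\text{is smooth, and logarithmic along }D-D_k.
\end{equation}

To match the normalization of \cite{m2}, fix a square root $\eps$ of $-1$.

\begin{defn}\label{d:pol}
For $A\in S_{p\beta}$ let $\gamma_A=[A(\eps\kappa)^p]\in H^p(X,\wedge^p\T_X)$.
\end{defn}

Let $\Theta$ be a generator of $\wedge^dM$, viewed as a $d$-form with logarithmic poles along $D$. The restriction $\omega$ of $y\,\zeta\ct\Theta$ to $X$ is the Poincar\'e residue of $y\Theta/f$, a holomorphic volume form. For a form $\xi$ with values in $\wedge^p\T_X$,
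\begin{equation}\label{e:ct}
\xi\ct\omega=\pm y\,(\zeta\xi)\ct\Theta.
\end{equation}
Contraction with $\omega$ identifies $H^p(X,\wedge^p\T_X)$ with $H^p(X,\Omega_X^{d-1-p})$. In complementary degrees,
\[
\int_X(\xi\ct\omega)\wedge(\xi'\ct\omega)=\pm\int_X(\xi\xi'\ct\omega)\wedge\omega.
\]
So multiplication into $H^{d-1}(X,\wedge^{d-1}\T_X)\cong\C$ is a perfect pairing, which agrees up to signs with the intersection form. Orthogonality will refer to this pairing.

\section{The non-polynomial classes and their product}\label{s:non}

In this section we construct the forms $\kappa_u$ and prove the identity stated in the introduction.

Fix a $2$-dimensional cone $\sigma\in\Sigma_X$ with $r=n(\sigma)\ge1$ rays of $\Sigma$ in its interior. Number the rays in $\sigma$ consecutively as $\rho_0,\dots,\rho_{r+1}$, and write $\infty$ for the index $r+1$. The divisors of two non-consecutive rays are disjoint.

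A vertex of the face of $\Delta$ dual to $\sigma$ takes the value $-1$ on $e_0,\dots,e_\infty$. So these points lie on a line at lattice distance one from the origin, and
\[
e_j-e_{j-1}=m_je,\qquad m_j=\mult(\rho_{j-1}+\rho_j),\qquad \textstyle\sum_j m_j=\mult(\sigma),
\]
with $e$ primitive. The bivector $\Pi_\sigma=e\wedge e_k$ does not depend on $k$, and it generates $\wedge^2(N\cap\mathbb R\sigma)$.

By (\ref{e:mon}), the exponents of $x_0,\dots,x_\infty$ in a monomial of degree $p\beta$ are the values of an affine function on this line. They are therefore constant or strictly monotone. If an interior exponent in a term of $f$ is zero, then all of them are zero. Hence
\begin{equation}\label{e:int}
x_k\mid F_k\quad\text{and}\quad x_1\cdots x_r\mid F_k\qquad(0\le k\le r+1).
\end{equation}

Let $x_\sigma H$ be the sum of the terms of $f$ in which all these exponents equal $1$, and write
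\[
F_k=F_k^-+x_\sigma H+F_k^+.
\]
Here $F_k^-$ collects the terms with strictly decreasing exponents, so in $F_k^+$ the exponents are strictly increasing, or constant and at least $2$. Any linear relation among $e_0,\dots,e_\infty$ also holds among the $F_k^-$. Define $Q$ by
\begin{equation}\label{e:Q}
\begin{aligned}
x_\sigma^2Q&=(x_\sigma H+F_\infty^-)F_0-F_0^-F_\infty\\
&=(F_0-F_0^-)(F_\infty-F_\infty^+)-F_0^-F_\infty^+.
\end{aligned}
\end{equation}
Then $Q$ is a polynomial. Indeed, both brackets in the second line are divisible by $x_\sigma$, and the exponent of $x_k$ in a term of $F_0^-F_\infty^+$ is at least $(r+1-k)+\min(k,2)\ge2$.

Regard $u=(u_1,\dots,u_{r+1})\in\C^{r+1}$ as a step function on the segment $[e_0,e_\infty]$, with pointwise multiplication and mean $\langle u\rangle=\sum m_ju_j/\mult(\sigma)$. Its {\it jumps} are $\delta_k=u_{k+1}-u_k$ for $0\le k\le r+1$, where $u_0=u_{r+2}=0$. Summation by parts gives
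\begin{equation}\label{e:abel}
\sum_k\delta_ke_k=\langle u\rangle(e_0-e_\infty).
\end{equation}
Let $Z_\sigma$ be the space of step functions of mean zero. It has the basis $u^1,\dots,u^r$, where the only nonzero values of $u^i$ are $u^i_i=1/m_i$ and $u^i_{i+1}=-1/m_{i+1}$.

Choose smooth functions $\lambda_0=1,\lambda_1,\dots,\lambda_r,\lambda_\infty=0$ on $X$ such that
\[
\lambda_k=0\text{ near }X_l\text{ for }l<k,\qquad
\lambda_k=1\text{ near }X_l\cup\operatorname{supp}\lambda_l\text{ for }l>k.
\]
This can be done by descending induction on $k$, since at each step the two compact sets to be separated are disjoint.

\begin{defn}\label{d:non}
For $u\in Z_\sigma$ put
\[
h_u=\sum_k\delta_k\lambda_ke_k,\qquad \eta_u=\tilde h_u/x_\sigma,\qquad \kappa_u=\db\eta_u.
\]
For $A\in S_{(p-1)\beta+\beta_1^\sigma}$, $p\ge1$, let $\gamma^u_A=[A(\eps\kappa)^{p-1}\kappa_u]\in H^p(X,\wedge^p\T_X)$. When $u=u^i$ we write $\eta_i$, $\kappa_i$, $\gamma_A^i$.
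\end{defn}

The field $\eta_u$ has poles, but $\kappa_u$ does not:

\begin{lem}\label{l:smooth}
Let $D'$ be the sum of the $D_l$ with $\rho_l\not\subset\sigma$.

{\rm(a)} The form $\kappa_u$ is smooth, and logarithmic along $D'$.

{\rm(b)} The field $x_i\eta_i$ is smooth, and logarithmic along $D'+D_i$. Near $X_i$ we have $e_i\wedge h_{u^i}=\Pi_\sigma$.
\end{lem}

\begin{proof}
(a) The open sets $U_j=\{x_\sigma/(x_{j-1}x_j)\ne0\}$, $1\le j\le r+1$, cover $X$. Put $w_j=\sum_{k<j}\delta_ke_k$. Then $w_1$ is a multiple of $e_0$, and $w_{r+1}$ is a multiple of $e_\infty$ by (\ref{e:abel}). So $F_{w_j}/x_\sigma$ is holomorphic on $U_j$ by (\ref{e:int}). In
\[
h_u-w_j=\sum_{k\ge j}\delta_k\lambda_ke_k-\sum_{k<j}\delta_k(1-\lambda_k)e_k,
\]
the $k$-th term vanishes near $X_l$ for $l\in\{j-1,j\}$, $l\ne k$. By (\ref{e:div}), $\eta_u-\tilde w_j/x_\sigma$ is smooth and logarithmic along $D'$ on $U_j$. So is
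\[
\kappa_u=\db(\eta_u-\tilde w_j/x_\sigma)+(F_{w_j}/x_\sigma)\kappa.
\]

(b) For $u=u^i$ we have
\begin{equation}\label{e:w}
w_i=e_{i-1}/m_i,\qquad w_{i+1}=-e_{i+1}/m_{i+1},\qquad w_j=0\text{ otherwise}.
\end{equation}
Near $X_k$, $h_u=(1-\lambda_k)w_k+\lambda_kw_{k+1}$. This is zero if $|k-i|>1$, and a smooth multiple of $e_k$ if $k=i\pm1$. Now apply (\ref{e:div}). Finally, $e_i\wedge w_i=e_i\wedge w_{i+1}=\Pi_\sigma$.
\end{proof}

\begin{rem}\label{r:cech}
For $\eps=-\sqrt{-1}$, the classes $\gamma_A$ and $\gamma^i_A$ are those of \cite[Definitions~3.1, 4.4]{m2}. To see this, cover $X$ by the sets $\{\partial f/\partial x_k\ne0\}\cap U_j$. On the set with index $a=(k,j)$ put
\[
\zeta_a=\frac{\partial/\partial x_k}{\partial f/\partial x_k},\qquad \xi_a=\frac{w_j-F_{w_j}\zeta_a}{x_\sigma},
\]
with $w_j$ as in (\ref{e:w}). After the contractions with $df$ are expanded, the first cocycle of \cite{m2} is $(\sqrt{-1})^{p^2}A(\zeta_{a_1}-\zeta_{a_0})\cdots(\zeta_{a_p}-\zeta_{a_{p-1}})$. The second is the \v Cech coboundary $\check\delta$ of
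\[
(\sqrt{-1})^{(p-1)^2}A(\zeta_{a_1}-\zeta_{a_0})\cdots(\zeta_{a_{p-1}}-\zeta_{a_{p-2}})\,\xi_{a_{p-1}}.
\]
With the usual sign $(-1)^{pq}$ in the cup product, these are $A(\sqrt{-1}\,\check\delta\zeta_\bullet)^p$ and $A(\sqrt{-1}\,\check\delta\zeta_\bullet)^{p-1}\check\delta\xi_\bullet$. The fields $\zeta-\zeta_a$ and $\eta_i-\xi_a$ are tangent to $X$ and smooth, the latter by the proof of Lemma~\ref{l:smooth}(a). Hence $\check\delta\zeta_\bullet$ and $\check\delta\xi_\bullet$ correspond to $\db\zeta=-\kappa$ and $\db\eta_i=\kappa_i$.
\end{rem}

We now come to the main calculation.

\begin{thm}\label{t:key}
Let $u,u'\in Z_\sigma$ and $c=\langle uu'\rangle$. Then
\[
\kappa_u\kappa_{u'}-c\,Q\,\kappa^2-H\,\kappa\,\kappa_{uu'-c}
\]
is $\db$ of a smooth form.
\end{thm}

\begin{proof}
Write $\xi\sim\xi'$ if $(\xi-\xi')/x_\sigma^2$ is $\db$ of a smooth form. By (\ref{e:basic}),
\[
x_\sigma\kappa_u=\sum_{k\le r}\delta_kE_k,\qquad\text{where } E_k=\db(\lambda_k\tilde e_k)=\db\lambda_k\,\tilde e_k+\lambda_kF_k\kappa.
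\]
Note that $E_0=F_0\kappa$ and $E_\infty=0$. We need two relations.

If $k<l$, then $\lambda_k=1$ near the support of $E_l$, so $E_kE_l=\kappa F_kE_l$. Also $E_k^2=\kappa F_k\,\db(\lambda_k^2\tilde e_k)$. The field $(\lambda_k^2-\lambda_k)F_k\tilde e_k/x_\sigma^2$ is smooth, since it vanishes near $X_l$ for $l\ne k$, and $x_k$ divides both $F_k$ and $\tilde e_k$. Thus
\begin{equation}\label{e:one}
E_kE_l\sim\kappa F_kE_l\qquad(k\le l).
\end{equation}

Next suppose that $x_l\mid F_k$. By monotonicity, $x_j^2\mid F_k^+$ for $j>l$, and $x_j^2\mid F_k^-$ for $j<l$. Hence $\bigl(\lambda_lF_k^+-(1-\lambda_l)F_k^-\bigr)\tilde e_l/x_\sigma^2$ is smooth. Applying $\db$, we get
\begin{equation}\label{e:two}
F_kE_l\sim x_\sigma HE_l+F_k^-F_l\,\kappa.
\end{equation}
By (\ref{e:int}) this holds for $k\le l\le r$. It also holds for $k=l=\infty$, where it reads $F_\infty^-F_\infty\kappa\sim0$.

Let $\delta'_l$ be the jumps of $u'$. Relations (\ref{e:one}) and (\ref{e:two}) give
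\begin{equation}\label{e:sum}
x_\sigma^2\kappa_u\kappa_{u'}\sim x_\sigma H\kappa\sum_{k,l}\delta_k\delta'_lE_{\max(k,l)}
+\kappa^2\sum_{k,l}\delta_k\delta'_lF^-_{\min(k,l)}F_{\max(k,l)},
\end{equation}
with $0\le k,l\le r$. We may let $k,l$ run up to $r+1$: since $\sum\delta_kF_k^-=\sum\delta'_lF_l^-=0$ by (\ref{e:abel}), this adds only $-\delta_\infty\delta'_\infty F_\infty^-F_\infty\kappa^2\sim0$.

The sum of $\delta_k\delta'_l$ over $\max(k,l)=j$ is the $j$-th jump of $uu'$. So the first sum in (\ref{e:sum}) equals $x_\sigma\kappa_{uu'-c}+cF_0\kappa$.

For the second sum, consider the tensor $\sum\delta_k\delta'_l\,e_{\min(k,l)}\otimes e_{\max(k,l)}$. Its image in the symmetric square is $(\sum\delta_ke_k)(\sum\delta'_le_l)=0$, so it equals $c'(e_\infty\otimes e_0-e_0\otimes e_\infty)$ for some $c'$. Apply to the first factor the linear form equal to $1$ on $e_0,\dots,e_\infty$. Then (\ref{e:abel}) for $uu'$ shows that $c'=c$. So the second sum equals $c(F_\infty^-F_0-F_0^-F_\infty)$, and the theorem follows from (\ref{e:Q}).
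\end{proof}

\begin{lem}\label{l:top}
Consider a product of total degree $d-1$ of classes from Definitions~\ref{d:pol} and~\ref{d:non}. If exactly one factor is attached to $\sigma$, the product is zero. In particular, $\gamma^u_A=0$ in degree $d-1$.
\end{lem}

\begin{proof}
We may assume this factor is $\gamma_A^i$. By Lemma~\ref{l:smooth}(a), the product is represented by $\kappa_i\xi=\db(\eta_i\xi)$, with $\xi$ closed and logarithmic along $D_i$. By Lemma~\ref{l:smooth}(b), $x_i\eta_i\xi$ has values in $\wedge^{d-1}\T_X(-\log D_i)=x_i\wedge^{d-1}\T_X$. So $\eta_i\xi$ is smooth.
\end{proof}

\section{Residues}\label{s:res}

Here we determine when the classes vanish. We first treat the residue classes attached to a face of $\Delta$, and then express $\gamma_A$ and $\gamma_A^i$ through them.

Let $\theta$ be the face of $\Delta$ dual to a cone $\sigma\in\Sigma_X$, and $s=\dim\theta$. Put $M'=M\cap\sigma^\perp$, with dual lattice $N'$. Let $\Lambda=\bigoplus\Lambda_k$ be the semigroup ring of the cone over $\theta$, and $I\subset\Lambda$ the ideal spanned by the interior lattice points of this cone. The terms of $f$ on $\theta$ form an element $g\in\Lambda_1$. After translating $\theta$, we view $g$ as a Laurent polynomial in coordinates $t_1,\dots,t_s$ given by a basis of $M'$. Put
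\[
g_a=t_a\,\partial g/\partial t_a,\qquad J=\langle g,g_1,\dots,g_s\rangle,\qquad K_k=I_k/(I_k\cap J).
\]

For $A\in S_{(k-1)\beta+\beta_1^\sigma}$, let $A^\circ$ be obtained from $yA/x_\sigma$ by setting $x_l=0$ for all $\rho_l\subset\sigma$. By (\ref{e:mon}), this substitution maps $S_{k\beta}$ onto $\Lambda_k$ and $J_0(f)_{k\beta}$ onto $J_k$, and the elements $A^\circ$ fill out $I_k$. So $A\mapsto A^\circ$ gives isomorphisms
\begin{equation}\label{e:RK}
\R_p\cong K_{p+1}\quad(\sigma=0),\qquad \R^\sigma_p\cong K_p\quad(\dim\sigma=2).
\end{equation}

The ring $\Lambda$ is Cohen-Macaulay with canonical module $I$ (Hochster, Danilov, Stanley; see \cite[Theorem~6.3.5]{bh}). By regularity, $g,g_1,\dots,g_s$ is a system of parameters. Hence the pairing
\[
(\Lambda/J)_k\times(I/JI)_{s+1-k}\to(I/JI)_{s+1}\cong\C
\]
is perfect, and it induces a perfect pairing between $K_k$ and $K_{s+1-k}$. If $s\ge1$, then $I_1\cap J=0$, because $g$ has nonzero coefficients at the vertices of $\theta$, and a nonzero affine function cannot vanish at all vertices. Counting dimensions, we obtain
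\begin{equation}\label{e:K}
K_k=0\text{ unless }1\le k\le s;\qquad K_1=I_1\text{ and }K_s=(\Lambda/J)_s\text{ if }s\ge1.
\end{equation}

Assume $s\ge1$. Let $\pp'$ be a complete simplicial toric variety which maps to the toric variety of $\theta$ by a toric morphism that is surjective on lattices. We call the preimage $Y\subset\pp'$ of $\{g=0\}$ a {\it model} of $\theta$. For example, $X$ is a model of $\Delta$, and $X_i$ is a model of $\theta$ if $e_i$ is in the relative interior of $\sigma$. As in (\ref{e:log}), differentiating $g$ gives an exact sequence
\[
0\to\E\to N'\otimes O_Y\to L\to0.
\]
Take a smooth splitting $\zeta$ and a generator $\Theta'$ of $\wedge^sM'$. For $B\in I_{q+1}$ and $0\le q<s$ define
\[
\alpha_Y(B)=\bigl[B\,\bigl(\zeta(\db\zeta)^q\bigr)\ct\Theta'\bigr]\in H^q(Y,\Omega_Y^{s-1-q}).
\]
The form is smooth, since $B$ vanishes on every toric divisor along which some $dt_a/t_a$ has a pole. Its class is the image of the $q$-th power of the extension class $[\db\zeta]$ under a sheaf map $\wedge^q\E\otimes L^{-q}\to\Omega^{s-1-q}_Y$ that does not depend on $\zeta$. So $\alpha_Y$ is independent of $\zeta$ and commutes with pull-back.

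\begin{pr}\label{p:res}
For every model $Y$, the kernel of $\alpha_Y$ is $I_{q+1}\cap J$. If $\dim Y=s-1$, the intersection form is nondegenerate on $\bigoplus_q\alpha_Y(I_{q+1})$.
\end{pr}

\begin{proof}
Put $n=s-1$. By subdividing fans, we can resolve any model by a nonsingular projective model that maps onto a nonsingular projective model of dimension $n$. Both pull-backs are injective, by Serre duality and the projection formula, and a birational pull-back preserves the intersection form. So we may assume that $\pp'$ is nonsingular and projective of dimension $s$.

If $s=1$, then $Y$ is the set of roots of $g$, and $\alpha_Y(B)=\pm B/g_1$. This map is injective on $I_1$, which has dimension $|Y|-1$. By the residue theorem its image is the space of functions with sum zero, and the form is nondegenerate there.

Let $s\ge2$, and let $Z\subset Y$ be the toric boundary, a normal crossing divisor. Then $\E=\T_Y(-\log Z)$, and contraction with $\zeta\ct\Theta'$ gives $\wedge^q\E\otimes L\cong\Omega_Y^{n-q}(\log Z)$. We have $\alpha_Y=ba$ in
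\[
I_{q+1}\xrightarrow{a}H^q\bigl(\Omega_Y^{n-q}(\log Z)(-Z)\bigr)\xrightarrow{b}H^q(\Omega_Y^{n-q})
\xrightarrow{c}H^q\bigl(\Omega_Y^{n-q}(\log Z)\bigr).
\]
Multiplication by $[\db\zeta]$ is, up to sign, the connecting map of each twist of
\[
0\to\wedge^j\E\to\wedge^jN'\otimes O_Y\to\wedge^{j-1}\E\otimes L\to0.
\]
Toric vanishing and Serre duality on $\pp'$ give the following for $k\ge1$.
\begin{itemize}
\item $H^0(Y,L^k)=\Lambda_k/g\Lambda_{k-1}$, and $H^j(Y,L^k)=0$ for $j>0$.
\item $I_k$ maps onto $H^0(Y,L^k(-Z))$, and $H^j(Y,L^k(-Z))=0$ for $0<j<n$.
\end{itemize}
The map $cba$ is a composition of $q$ connecting maps. By the first item, the first of these has kernel $J_{q+1}$ on $\Lambda_{q+1}$, and the others are injective. So $\ker(cba)=I_{q+1}\cap J$; for $q=0$ both sides are zero. By the second item, $a$ is onto for $q<n$.

Let $V'$ be the kernel of $H^n(Y)\to H^n(Y\setminus Z)$, and let $V$ be its orthogonal complement. Both are Hodge substructures. The restriction map is strict for the Hodge filtration, and its graded pieces are the maps $c$ \cite[2.3.5, 3.2.13]{d}. So the Hodge components of $V'$ are the spaces $\ker c$. By Serre duality, those of $V$ are the spaces $\operatorname{im}b$.

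Now $Y$ has an ample divisor $\ell$ supported on $Z$. Hence $\ell\cup H^{n-2}(Y)\subset V'$, and $V$ consists of primitive classes. By the Hodge-Riemann relations, the intersection form is nondegenerate on $V$, that is, $V\cap V'=0$. Therefore $\ker(ba)=\ker(cba)=I_{q+1}\cap J$.

It remains to see that $\alpha_Y(I_{q+1})=V^{n-q,q}$. For $q<n$ this holds because $a$ is onto. For $q=n$ it follows from $\dim K_s=\dim K_1=\dim V^{n,0}=\dim V^{0,n}$.
\end{proof}

We return to $X$. Taking $\theta=\Delta$, we get from (\ref{e:ct})
\begin{equation}\label{e:pol}
\gamma_A\ct\omega\doteq\alpha_X(A^\circ).
\end{equation}

\begin{pr}\label{p:gys}
Let $\rho_i$ and $\rho_j$ be interior rays of distinct $2$-dimensional cones $\sigma,\sigma'\in\Sigma_X$. Let $\gamma^i_A$, $\gamma^j_B$ have degrees $p$, $q$, and let $\iota$ denote inclusion into $X$.

{\rm(a)} If $p\le d-2$, then $\gamma_A^i\ct\omega\doteq\iota_!\,\alpha_{X_i}(A^\circ)$.

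{\rm(b)} $(\gamma_A^i\gamma_B^j)\ct\omega\doteq\iota_![\psi]$, where $\psi$ is the smooth form on $X_i\cap X_j$ given at general points by
\[
\psi=\frac{yAB}{x_\sigma x_{\sigma'}}\,\bigl(\zeta\,\kappa^{p+q-2}\,\Pi_\sigma\Pi_{\sigma'}\bigr)\ct\Theta.
\]
\end{pr}

\begin{proof}
(a) By Lemma~\ref{l:smooth}(b), the form
\[
\phi=(A\kappa^{p-1}\eta_i)\ct\omega=\pm\frac{yA}{x_\sigma}\,(\zeta\,\kappa^{p-1}h_{u^i})\ct\Theta
\]
has only a logarithmic pole along $X_i$, and $[\db\phi]\doteq\gamma^i_A\ct\omega$. On $\wedge^*M$, the residue along $D_i$ is contraction with $e_i$. We have $e_i\wedge h_{u^i}=\Pi_\sigma$ and $\Pi_\sigma\ct\Theta=\pm\Theta'$. So $\res\phi=\pm A^\circ(\zeta\kappa^{p-1})\ct\Theta'$. By (\ref{e:int}), $F_w$ vanishes on $X_i$ for $w\in\sigma$, so the image of $\zeta$ in $N'\otimes L^{-1}$ is a splitting for the model $X_i$. Now apply Lemma~\ref{l:cauchy}.

(b) Put $\xi=AB\kappa^{p+q-2}$. By Lemma~\ref{l:smooth}, the forms
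\[
\phi=(\xi\eta_i\eta_j)\ct\omega,\qquad \phi_i=(\xi\eta_i\kappa_j)\ct\omega,\qquad \phi_j=(\xi\kappa_i\eta_j)\ct\omega
\]
have only logarithmic poles, along $X_i+X_j$, $X_i$ and $X_j$ respectively. We have $[\db\phi_i]\doteq(\gamma^i_A\gamma^j_B)\ct\omega$ and $\db\phi=\pm\phi_i\pm\phi_j$. Hence $\res_{X_i}\phi_i=\pm\db\res_{X_i}\phi$. Apply Lemma~\ref{l:cauchy} to $\phi_i$ on $X$, and then to $\res_{X_i}\phi$ on $X_i$. The double residue of $\phi$ is computed as in (a), and equals $\pm\psi$.
\end{proof}

\section{The structure of the chiral ring}\label{s:main}

We now put the pieces together. As before, $X$ is any semiample anticanonical regular hypersurface in a complete simplicial toric variety of dimension $d$. The first result is Theorem~7.1 and Remark~7.2 of \cite{m2}.

\begin{thm}\label{t:add}
The maps $A\mapsto\gamma_A$ and $A\mapsto\gamma_A^i$ induce injections
\[
R_1(f)_{p\beta}\oplus\bigoplus_{\sigma\in\Sigma_X(2)}\bigl(R_1^\sigma(f)_{(p-1)\beta+\beta_1^\sigma}\bigr)^{n(\sigma)}
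\hookrightarrow H^p(X,\wedge^p\T_X).
\]
The summands indexed by $\sigma$ vanish for $p=0$ and $p\ge d-1$. If $d\ne3$, the map is bijective for $p=0,1,d-2,d-1$. For threefolds, the image is the whole chiral ring.
\end{thm}

\begin{proof}
The vanishing follows from (\ref{e:RK}) and (\ref{e:K}). The maps are well defined by (\ref{e:pol}), Propositions~\ref{p:res} and~\ref{p:gys}(a), and Lemma~\ref{l:top}.

For injectivity, we show that the pairing pulls back to a nondegenerate form on $\R_*\oplus\bigoplus_\sigma Z_\sigma\otimes\R^\sigma_*$. The summands are orthogonal by Lemma~\ref{l:top}. On $\R_*$ the form is nondegenerate by (\ref{e:pol}) and Proposition~\ref{p:res}. In total degree $d-1$, Theorem~\ref{t:key} and Lemma~\ref{l:top} give
\begin{equation}\label{e:pair}
\gamma^u_A\gamma^{u'}_B=-\langle uu'\rangle\,\gamma_{ABQ}.
\end{equation}
So the form on $Z_\sigma\otimes\R_*^\sigma$ is a tensor product. The factor $\langle uu'\rangle$ is positive definite on real step functions. It is therefore enough to check nondegeneracy on $u^1\otimes\R_*^\sigma$. There, by Proposition~\ref{p:gys}(a) and the self-intersection formula, the form is a nonzero multiple of
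\[
\int_{X_1}\alpha_{X_1}(A^\circ)\cup\alpha_{X_1}(B^\circ)\cup[D_1].
\]
A general fibre of the map from $D_1$ to the toric variety of $\theta$ is a curve that meets $D_0$ and $D_2$ and on which $D$ has degree zero. So $D_1$ has negative degree on it. Pass to a resolution of $X_1$ that maps to a model $Y$ of dimension $d-3$. By the projection formula, the integral is a nonzero multiple of $\int_Y\alpha_Y(A^\circ)\cup\alpha_Y(B^\circ)$. This is nondegenerate by Proposition~\ref{p:res}.

Since the form on the image is nondegenerate, surjectivity in degree $p$ implies surjectivity in degree $d-1-p$. Degree $0$ is clear, so only $p=1$, $d\ge4$ remains. Contraction with $\omega$ followed by restriction gives an exact sequence
\[
0\to\T_X(-\log D)\to\T_X\to\bigoplus_k\Omega^{d-2}_{X_k}\to0.
\]
By (\ref{e:log}) and toric vanishing, $H^1(\T_X(-\log D))$ consists of the classes $[A\kappa]$, $A\in S_\beta$. By Serre duality and toric vanishing,
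\[
h^1(X_k,\Omega_{X_k}^{d-2})=h^{d-3}(X_k,O_{X_k})=h^{d-2}(D_k,L^{-1}).
\]
This number is zero unless the polytope of $L|_{D_k}$ has dimension $d-2$, that is, unless $\rho_k$ is interior to some $\sigma\in\Sigma_X(2)$. In that case it is $\dim I_1=\dim\R^\sigma_1$. So $h^1(\T_X)\le\dim\R_1+\sum_\sigma n(\sigma)\dim\R_1^\sigma$, and the injection is onto.
\end{proof}

By (\ref{e:K}), multiplication by $y$ is an isomorphism $\mu:R_1(f)_{(d-1)\beta}\to R_0(f)_{d\beta}$. In the notation of Section~\ref{s:non}, put
\[
G^\sigma=\frac{y\,F_0F_\infty}{\mult(\sigma)\,x_\sigma^2},\qquad H^\sigma=\eps H.
\]
The next result is Theorem~7.3 of \cite{m2}, with part (iii) corrected and with the additional formula (\ref{e:full}).

\begin{thm}\label{t:mult}
For $u,u'\in Z_\sigma$ and $A,B\in\R^\sigma_*$ of any degrees,
\begin{equation}\label{e:full}
\gamma_A^u\gamma_B^{u'}=-\langle uu'\rangle\,\gamma_{ABQ}-\gamma^{\,uu'-\langle uu'\rangle}_{ABH^\sigma}.
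\end{equation}
The following also hold, where in {\rm(iv)--(vii)} all rays are interior to one cone $\sigma$ and the product has total degree $d-1$.

{\rm(i)} $\gamma_A\gamma_B=\gamma_{AB}$.

{\rm(ii)} $\gamma_A\gamma_B^i=\gamma^i_{AB}$.

{\rm(iii)} Suppose that $\rho_i\ne\rho_j$ do not span a cone of $\Sigma$ lying in a $2$-dimensional cone of $\Sigma_X$. Then $\gamma_A^i\gamma_B^j$ is orthogonal to the image in Theorem~\ref{t:add}. It is zero unless its degree is at most $d-3$, the set $X_i\cap X_j$ is nonempty, and the cones of $\Sigma_X(2)$ containing $\rho_i$ and $\rho_j$ span a $4$-dimensional space. In particular, it is always zero for $d\le4$.

{\rm(iv)} $\gamma_A^i\gamma_B^i=\dfrac{m_i+m_{i+1}}{m_im_{i+1}}\,\gamma_{\mu^{-1}(ABG^\sigma)}$.

{\rm(v)} $\gamma_A^{i-1}\gamma_B^{i}=-\dfrac1{m_i}\,\gamma_{\mu^{-1}(ABG^\sigma)}$.

{\rm(vi)} $\gamma_A^i\gamma_B^i\gamma_C^i=\dfrac{(m_i-m_{i+1})(m_i+m_{i+1})}{(m_im_{i+1})^2}\,\gamma_{\mu^{-1}(ABCH^\sigma G^\sigma)}$.

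{\rm(vii)} $\gamma_A^i\gamma_B^i\gamma_C^{i\pm1}=\mp\dfrac{1}{\mult(\rho_i+\rho_{i\pm1})^2}\,\gamma_{\mu^{-1}(ABCH^\sigma G^\sigma)}$.

The image in Theorem~\ref{t:add} is a subring if and only if all products in {\rm(iii)} vanish.
\end{thm}

\begin{proof}
Parts (i) and (ii) hold by definition. Formula (\ref{e:full}) is Theorem~\ref{t:key} combined with $\eps^2=-1$.

For (iii), suppose first that the two rays lie in the same $\sigma$. Then they are not consecutive, so $u^iu^j=0$ and (\ref{e:full}) gives zero. Suppose they lie in different cones $\sigma,\sigma'$. Any triple product containing these two factors has a cone that occurs exactly once, so orthogonality follows from Lemma~\ref{l:top}. The form $\psi$ of Proposition~\ref{p:gys}(b) vanishes if $X_i\cap X_j=\emptyset$, if $\Pi_\sigma\wedge\Pi_{\sigma'}=0$, or if $p+q+3>d$. This proves (iii). The last assertion of the theorem follows, since the pairing is nondegenerate on the image.

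By (\ref{e:Q}),
\[
x_\sigma^2Q+F_0F_\infty=(F_0-F_0^-)F_\infty+(F_\infty-F_\infty^+)F_0,
\]
and both brackets are divisible by $x_\sigma$. Multiplying by $y/x_\sigma^2$, we get
\[
yQ\equiv-\mult(\sigma)\,G^\sigma\pmod{J_0(f)}.
\]
So in total degree $d-1$, (\ref{e:pair}) becomes
\[
\gamma^u_A\gamma_B^{u'}=\Bigl(\sum_jm_ju_ju'_j\Bigr)\gamma_{\mu^{-1}(ABG^\sigma)}.
\]
Now multiply (\ref{e:full}) by a class $\gamma_C^{u''}$ of complementary degree. The first term gives zero by Lemma~\ref{l:top}. The second is evaluated by the last formula, and since $\langle u''\rangle=0$ we find
\[
\gamma^u_A\gamma_B^{u'}\gamma_C^{u''}=-\Bigl(\sum_jm_ju_ju'_ju''_j\Bigr)\gamma_{\mu^{-1}(ABCH^\sigma G^\sigma)}.
\]
Substituting the basis vectors $u^i$ gives (iv)--(vii).
\end{proof}

\begin{rem}\label{r:sign}
Both theorems hold for either choice of $\eps$. For $\eps=\sqrt{-1}$, formulas (iv)--(vii) are exactly those printed in \cite{m2}. The cocycles of \cite{m2}, read literally, correspond to $\eps=-\sqrt{-1}$ (Remark~\ref{r:cech}). For them, the factor $\sqrt{-1}$ in the printed definition of $H^\sigma$ should be $-\sqrt{-1}$. This affects only the overall sign of (vi) and (vii).
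\end{rem}

We end by showing that the exception in (iii) does occur.

\begin{ex}\label{ex}
Let $\mathbb F_2$ be the toric surface with generators $e_0=(-1,1)$, $e_1=(0,1)$, $e_2=(1,1)$, $e_3=(0,-1)$. Its anticanonical divisor is semiample, $D_1$ is a $(-2)$-curve, and $\deg x_3=\deg(x_0x_1x_2)$. For $d\ge5$, let $X$ be a general anticanonical hypersurface in $\mathbb F_2\times\mathbb F_2\times\mathbb P^{d-4}$. Use primes for the second factor.

The rays $\rho_1$ and $\rho_{1'}$ are interior to the distinct cones $\rho_0+\rho_2$ and $\rho_{0'}+\rho_{2'}$ of $\Sigma_X$. Take $A=x_3$ and $B=x_{3'}$, so that $\gamma^1_A,\gamma^{1'}_B\in H^1(X,\T_X)$. We have $X_1\cap X_{1'}=\mathbb P^1\times\mathbb P^1\times Y$, where $Y\subset\mathbb P^{d-4}$ is a nonsingular anticanonical hypersurface (two points if $d=5$). The form $\psi$ of Proposition~\ref{p:gys}(b) is the pull-back of a holomorphic volume form $\omega_Y$. The normal bundle of $X_1\cap X_{1'}$ in $X$ is $O(-2,0)\oplus O(0,-2)$, so
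\[
\iota^*\iota_![\psi]\doteq[\mathrm{point}]\otimes[\omega_Y]\ne0
\]
by the K\"unneth formula. Hence $\gamma_A^1\gamma_B^{1'}\ne0$, contrary to Lemma~6.9 and Theorem~7.3(iii) of \cite{m2}. By Theorem~\ref{t:mult}, the image in Theorem~\ref{t:add} is not a subring in this case.
\end{ex}

\end{document}
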